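\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\mr}{\mathcal R}
\newcommand{\calA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dispersive estimates: a short proof]{A short proof of the dispersive estimates for matrix Schr\"odinger operators with a threshold resonance or eigenvalue in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^2\to L^2$ and $L^1\to L^\infty$ bounds of Erdo\u{g}an and Schlag for the evolution $e^{it\Hil}$, where $\Hil$ is a non-selfadjoint matrix Schr\"odinger operator on $\R^3$ whose thresholds may be resonances or eigenvalues. A monotonicity argument shows that $\Hil$ is similar to a selfadjoint operator, up to a part of finite rank. The resulting resolvent bound, transferred to a Taylor polynomial, gives the threshold expansion without any inversion scheme. All energies are then estimated together by means of one Gaussian integral. One of the four original hypotheses is not needed, and the others are slightly weakened.
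\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta+V$ on $\R^3$, with $V$ real and decaying. If zero energy is regular, then $e^{itH}P_{ac}$ maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/2})$, see Journ\'e, Soffer, Sogge~\cite{JSS}, Rodnianski, Schlag~\cite{RodSch}, Goldberg, Schlag~\cite{GS}, and Beceanu, Goldberg~\cite{BG}. A resonance or an eigenvalue at zero can lower the rate to $|t|^{-1/2}$. Jensen and Kato~\cite{JK} described this in weighted $L^2$ spaces. The $L^1\to L^\infty$ expansions are due to Erdo\u{g}an, Schlag~\cite{ES1} and Yajima~\cite{Y}, and Beceanu~\cite{B} later obtained them for a larger class of potentials.

Our subject is the matrix operator
\[
\Hil=\Hil_0+V=\begin{bmatrix}-\Delta+\mu&0\\0&\Delta-\mu\end{bmatrix}
+\begin{bmatrix}-V_1&-V_2\\V_2&V_1\end{bmatrix}
\]
on $L^2=L^2(\R^3;\C^2)$ with domain $H^2$, where $\mu>0$ and $V_1,V_2$ are real. Its essential spectrum is $\Sigma=(-\infty,-\mu]\cup[\mu,\infty)$. We call $\mu$ a \emph{resonance} if $\Hil\psi=\mu\psi$ has a distributional solution $\psi\notin L^2$ with $\la x\ra^{-\sigma}\psi\in L^2$ for all $\sigma>\frac12$, and likewise for $-\mu$. Dispersive estimates with regular thresholds go back to Cuccagna~\cite{Cuc}, Rodnianski, Schlag, Soffer~\cite{RSS}, and Schlag~\cite{Sch}. Erdo\u{g}an and Schlag~\cite{ES2} allowed arbitrary thresholds, under the following conditions.

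\medskip
\noindent{\bf Assumptions:}\\
A1) $V_1\ge|V_2|$.\\
A2) $L_-:=-\Delta+\mu-V_1+V_2\ge0$.\\
A3) $|V_1(x)|+|V_2(x)|\lesssim\la x\ra^{-\beta}$ for some $\beta>0$.\\
A4) $\Hil$ has no eigenvalue in $(-\infty,-\mu)\cup(\mu,\infty)$.
\medskip

The model is a focusing NLS linearized about its ground state, for which A1)--A3) hold. We shall not use A1).

Let $P_d$ be the sum of the Riesz projections at the points of the discrete spectrum, and let $P_s=I-P_d$. The sum converges strongly, and it is finite if $\beta>5$; see Section~\ref{sec:gen} and Remark~\ref{rem:finite}. The first result is Theorem~1 of \cite{ES2}, where it is proved under A1)--A4) with $\beta>5$.

\begin{theorem}\label{thm:L2}
If A2) and A3) hold, then $\sup_{t\in\R}\|e^{it\Hil}P_s\|_{2\to2}<\infty$.
\end{theorem}

Let $P_{\pm\mu}$ be the projection onto $\ker(\Hil\mp\mu)$ along $\ker(\Hil^*\mp\mu)^\perp$, whose existence is shown in Section~\ref{sec:gen}. Put $P_c=I-P_d-P_\mu-P_{-\mu}$. The main result is Theorem~2 of \cite{ES2}, where it is proved under A1)--A4) with $\beta>10$.

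\begin{theorem}\label{thm:main}
Suppose that A2)--A4) hold with $\beta>9$. Then there are operators $F_t$, $t\ne0$, such that
\[
\sup_t\|F_t\|_{1\to\infty}<\infty,\qquad
\big\|e^{it\Hil}P_c-|t|^{-1/2}F_t\big\|_{1\to\infty}\le C|t|^{-3/2}.
\]
If $\pm\mu$ are not eigenvalues, then $F_t$ has rank at most two. If they are not resonances either, then $F_t=0$.
\end{theorem}

It is suggested in \cite{ES2} that $F_t$ should have finite rank in all cases. Proposition~\ref{prop:rank}, which is not needed for the theorems, confirms this for $\beta>13$.

The proof in \cite{ES2} applies the inversion scheme of Jensen and Nenciu~\cite{JN} twice and shows by computation that it terminates. It represents $e^{it\Hil}$ by a contour deformation and proves the $L^2$ bound separately for each type of threshold. It then estimates the Fourier transforms of several operator-valued Neumann series, and takes the high energy bound from \cite{Sch}. The scalar proofs in \cite{Y,B} require less decay than ours, but they too invert the singular operator explicitly, one type of threshold at a time.

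We prove the $L^2$ bound first, directly from A2) (Lemma~\ref{lem:energy}). It makes the spectral theorem available, and with it the projections $P_{\pm\mu}$, Stone's formula, and an a priori bound on the resolvent at $\mu$. That bound alone forces the threshold expansion (Lemma~\ref{lem:taylor}). No coefficient of the expansion has to be computed, since only its smoothness is used afterwards. Apart from textbook facts, we quote only a theorem of Sz.-Nagy and the high energy decay of the free resolvent.

Several ingredients are borrowed. Bounding the linearized flow by its energy is the method of Weinstein~\cite{W}. Positivity of the energy on a subspace of finite codimension is a theme of Cuccagna, Pelinovsky, Vougalter~\cite{CPV} and, in great generality, of Lin, Zeng~\cite{LZ}. For compactly supported scalar potentials it is standard to limit the order of the pole at zero by the selfadjoint resolvent bound, see \cite[Section~3.3]{DZ}; Lemma~\ref{lem:taylor} carries this over to finite smoothness. Lemma~\ref{lem:kernel} is Agmon's argument~\cite{Ag}. The removal of the phase $e^{i|x|z}$ from the free kernel comes from Yajima's work and from \cite{GS}. The Born terms are treated as in \cite{RodSch}, and the resonance term is factorized as in \cite{ES1,ES2,Y}.

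\section{Generalities and $L^2$ bounds}\label{sec:gen}

In this section we assume only A2) and A3). With
\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
\]
one has $\sigma_1\Hil\sigma_1=-\Hil$ and $\sigma_3\Hil\sigma_3=\Hil^*$. Thus $S:=\sigma_3\Hil$ is selfadjoint and commutes with $\sigma_1$. Since $V$ is bounded, $e^{it\Hil}$ is a strongly continuous group, and $R(\lambda)=(\Hil-\lambda)^{-1}$ exists and is $O(|\Ima\lambda|^{-1})$ for large $|\Ima\lambda|$.

Recall the analytic Fredholm theorem \cite[Theorem~XIII.13]{RS4}: if $C(\lambda)$ is a holomorphic family of compact operators on a connected open set and $I+C(\lambda)$ is invertible at one point, then $(I+C(\lambda))^{-1}$ is meromorphic, with polar parts of finite rank. Applied to $V(\Hil_0-\lambda)^{-1}$, it shows that the spectrum of $\Hil$ outside $\Sigma$ consists of isolated eigenvalues of finite algebraic multiplicity. Only finitely many of them lie on $i\R$. Let $Q$ be the Riesz projection of these, and set
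\[
P=I-Q,\qquad X=\Ran P,\qquad D=X\cap H^2 .
\]
Then $Q:L^2\to H^2$ is bounded, and $\Hil-iy:D\to X$ is invertible for every $y\in\R$. The symmetries of $\Hil$ give $\sigma_1P=P\sigma_1$ and $\sigma_3P=P^*\sigma_3$. In particular, both $\Hil$ and $P$ are symmetric for the form $[f,g]:=\la\sigma_3f,g\ra$.

\begin{lemma}\label{lem:energy}
For $f\in D$ one has $\la Sf,f\ra\simeq\|f\|_{H^1}^2$.
\end{lemma}

\begin{proof}
We first show that $S\ge0$ on $D$. Call $f$ even or odd if $\sigma_1f=f$ or $\sigma_1f=-f$. Since $\sigma_1$ commutes with $S$ and $P$, the two kinds can be treated separately. An odd vector has the form $f=(u,-u)$, and then $\la Sf,f\ra=2\la L_-u,u\ra\ge0$ by A2).

Let $f\in D$ be even. Then $g=\Hil f\in X$ is odd. For $s\ge0$ the operator $\Hil^2+s$ is invertible on $X$, and $h_s=(\Hil^2+s)^{-1}g\in D$ is odd as well. Put $\phi(s)=[\Hil h_s,g]$. Then $\phi(0)=[f,\Hil f]=\la Sf,f\ra$, and
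\[
\phi'(s)=-[(\Hil^2+s)^{-1}\Hil h_s,g]=-[\Hil h_s,h_s]=-\la Sh_s,h_s\ra\le0 .
\]
Moreover, $\Hil h_s=\frac12\big(R(i\sqrt s)+R(-i\sqrt s)\big)g\to0$ as $s\to\infty$. So $\phi$ decreases to zero, and $\phi(0)\ge0$.

Now let $f\in D$ be arbitrary, and solve $\Hil g=P\sigma_3f$ with $g\in D$, $\|g\|_{H^2}\lesssim\|f\|_2$. Then $\la Sg,f\ra=[P\sigma_3f,f]=\|f\|_2^2$. Cauchy--Schwarz for the nonnegative form $S$ gives
\[
\|f\|_2^4\le\la Sf,f\ra\la Sg,g\ra\lesssim\la Sf,f\ra\|f\|_2^2 .
\]
The lemma follows, because $\la Sf,f\ra=\|\nabla f\|_2^2+O(\|f\|_2^2)$.
\end{proof}

\begin{proposition}\label{prop:sa}
The operators $e^{it\Hil}P$ are bounded on $L^2$ uniformly in $t$, and $\Hil|_X$ is selfadjoint for an equivalent inner product on $X$.
\end{proposition}

\begin{proof}
If $f\in D$ and $f(t)=e^{it\Hil}f$, then
\[
\tfrac{d}{dt}\la Sf(t),f(t)\ra=2\Rea\,\la\sigma_3\Hil f(t),i\Hil f(t)\ra=0 .
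\]
By Lemma~\ref{lem:energy}, $e^{it\Hil}P$ is uniformly bounded on $H^1$. So is its adjoint $\sigma_3e^{-it\Hil}P\sigma_3$. Hence $e^{it\Hil}P$ is uniformly bounded on $H^{-1}$, and on $L^2$ by interpolation. By the theorem of Sz.-Nagy~\cite{SN}, a uniformly bounded one-parameter group on a Hilbert space is unitary for an equivalent inner product. (One averages the given inner product along the group with an invariant mean.) The generator of $e^{it\Hil}|_X$ is therefore skew-adjoint for such an inner product.
\end{proof}

Let $E(\cdot)$ be the spectral measure of $\Hil|_X$, composed with $P$. Since $\Hil\mp\mu$ is invertible on $\Ran Q$, the projection $E(\{\pm\mu\})$ has range $\ker(\Hil\mp\mu)$ and kernel $\overline{\Ran(\Hil\mp\mu)}=\ker(\Hil^*\mp\mu)^\perp$. Therefore
\[
P_{\pm\mu}=E(\{\pm\mu\}),\qquad P_d=Q+E((-\mu,\mu)),\qquad P_s=E(\Sigma),
\]
and Theorem~\ref{thm:L2} follows from Proposition~\ref{prop:sa}. Also, with $E_+=E((\mu,\infty))$,
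\begin{equation}\label{eq:halves}
e^{it\Hil}P_c=e^{it\Hil}E_++\sigma_1e^{-it\Hil}E_+\sigma_1 .
\end{equation}
Finally, the spectrum of $\Hil$ lies in $\R\cup i\R$, and the spectral theorem gives
\begin{equation}\label{eq:apriori}
\|R(\mu+i\epsilon)\|\lesssim\epsilon^{-1},\qquad i\epsilon R(\mu+i\epsilon)\to-P_\mu\ \text{ strongly as }\epsilon\downarrow0 .
\end{equation}

\section{Resolvent expansions at the threshold}\label{sec:thresh}

From now on A2)--A4) hold with $\beta>9$. Write $V=wUw$, where $w=\la x\ra^{-\beta/2}$ and $U$ is a bounded matrix. We will use the inequality
\begin{equation}\label{eq:basic}
\int_{\R^3}\frac{\la u\ra^{-2\sigma}}{|x-u|^2}\,du\lesssim\la x\ra^{-2},\qquad\sigma>\tfrac32 .
\end{equation}
To see it, split the integral at $|x-u|=\la x\ra/2$ and note that $\la u\ra\ge\la x\ra/2$ in the inner region.

Let $\Omega=\{0\le\Ima z<\sqrt\mu\}$. A function is \emph{$C^k$ on $\Omega$} if it is holomorphic in the interior and its derivatives of order at most $k$ extend norm-continuously to $\Omega$. For $z\in\Omega$ let $\mr_0(z)$ be the operator with kernel
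\[
\mr_0(z)(x,y)=\frac1{4\pi|x-y|}\begin{bmatrix}e^{iz|x-y|}&0\\0&-e^{-\sqrt{2\mu+z^2}\,|x-y|}\end{bmatrix}.
\]
It equals $(\Hil_0-\mu-z^2)^{-1}$ when $\Ima z>0$. Put
\[
K(z)=w\mr_0(z)w,\qquad A(z)=I+K(z)U .
\]
The kernel of the $j$th derivative of the upper entry of $K$ is bounded by $w(x)|x-y|^{j-1}w(y)$. This lies in $L^2(\R^6)$ for $0\le j\le4$, since $\beta>9$. The lower entry $-w(-\Delta+2\mu+z^2)^{-1}w$ is compact and holomorphic near $\Omega$. Hence $K$ is compact and $C^4$ on $\Omega$.

At high energies we use the bound of Agmon, Jensen and Kato \cite[Section~8]{JK}: if $\sigma>j+\frac12$, then
\[
\big\|\la x\ra^{-\sigma}\partial_\zeta^j(-\Delta-\zeta\mp i0)^{-1}\la x\ra^{-\sigma}\big\|_{2\to2}\lesssim\zeta^{-(j+1)/2},\qquad\zeta\ge1 .
\]
The lower entry of $K$ and its derivatives are $O(z^{-2})$ on $\R$. So the chain rule gives
\begin{equation}\label{eq:high}
\|K^{(j)}(z)\|\lesssim|z|^{-1},\qquad z\in\R,\quad|z|\ge1,\quad j\le2 .
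\end{equation}

If $z\in\Omega$ and $z^2\notin\R$, set $M(z)=wR(\mu+z^2)w$. The resolvent identities read $M=K-KUM=K-MUK$, and they imply
\begin{equation}\label{eq:ident}
A^{-1}=I-MU,\qquad M=A^{-1}K=K-KUK+KUMUK .
\end{equation}

\begin{lemma}\label{lem:kernel}
$A(z)$ is invertible for real $z\ne0$. If $\mu$ is not an eigenvalue, then $\dim\ker A(0)\le1$. If it is not a resonance either, then $\ker A(0)=\{0\}$.
\end{lemma}

\begin{proof}
Let $z\in\R$ and $A(z)\varphi=0$, $\varphi\ne0$. Put $h=wU\varphi$ and $\psi=-\mr_0(z)h$. Then $w\psi=\varphi$ and $V\psi=h$, so $\Hil\psi=(\mu+z^2)\psi$ in the sense of distributions. Clearly $\psi_2\in L^2$, and $\widehat{h_1}\in C^1\cap L^2$ because $h\in wL^2$. If $\widehat{h_1}$ vanishes on the set $\{|\xi|=|z|\}$, then $\widehat{h_1}(\xi)/(|\xi|^2-z^2)\in L^2$. In that case $\psi_1\in L^2$, and $\psi$ is an eigenfunction.

Let $z\ne0$. The number $\la\sigma_3\psi,h\ra=\la\varphi,\sigma_3U\varphi\ra$ is real, since $\sigma_3U$ is a real symmetric matrix. Its imaginary part is also a nonzero multiple of $\int_{|\xi|=|z|}|\widehat{h_1}|^2$. So $\psi$ is an eigenfunction, contrary to A4). By the Fredholm alternative, $A(z)$ is invertible.

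Let $z=0$, and suppose that $\mu$ is not an eigenvalue. Then the linear functional $\varphi\mapsto\widehat{h_1}(0)$ is injective on $\ker A(0)$. Moreover, $|\psi(x)|\lesssim\la x\ra^{-1}$ by Cauchy--Schwarz and \eqref{eq:basic}. Thus any $\varphi\ne0$ in $\ker A(0)$ yields a resonance.
\end{proof}

The next lemma replaces the Jensen--Nenciu scheme. In it, and below, we use that dividing a function which vanishes at $0$ by $z$ costs one derivative, because $f(z)/z=\int_0^1f'(sz)\,ds$.

\begin{lemma}\label{lem:taylor}
Let $A$ be any $C^k$ function on $\Omega$, $k\ge2$, such that $A(z)-I$ is compact. Suppose that $\|A(z)^{-1}\|=O(|z|^{-2})$ as $z\to0$ along some ray in $\Omega$. Then $A(z)$ is invertible for all small $z\in\Omega\setminus\{0\}$. Moreover, for some $m\in\{0,1,2\}$, the function $z^mA(z)^{-1}$ is $C^{k-m}$ near $0$ in $\Omega$ and has a nonzero value at $0$.
\end{lemma}

\begin{proof}
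Let $T$ be the Taylor polynomial of $A$ at $0$ of degree two. Since $A-T=o(|z|^2)$, a Neumann series shows that $T(z)^{-1}$ exists and is $O(|z|^{-2})$ along the ray. By the analytic Fredholm theorem $T^{-1}$ is meromorphic, so the order $m\ge0$ of its pole at $0$ is at most two. Thus $N=z^mT^{-1}$ is holomorphic near $0$, with $N(0)\ne0$. The function $B=z^{-m}(A-T)$ is $C^{k-m}$, and $B(0)=0$. Since $A=T(I+NB)$, we obtain $z^mA^{-1}=(I+NB)^{-1}N$ for small $z$.
\end{proof}

\begin{proposition}\label{prop:M}
$M$ extends continuously to $\R\setminus\{0\}$ and is $C^4$ there. For real $|z|\ge1$ and $j\le2$ one has $\|M^{(j)}(z)\|\lesssim|z|^{-1}$. Furthermore:
\begin{itemize}
\item[i)] In all cases, $z^2M(z)\in C^2(\R)$.
\item[ii)] If $\mu$ is not an eigenvalue, then $zM(z)\in C^3(\R)$, and its value $M_1$ at $0$ has rank at most one. If $\mu$ is not a resonance either, then $M_1=0$.
\end{itemize}
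\end{proposition}

\begin{proof}
The claims away from $0$ follow from $M=A^{-1}K$, Lemma~\ref{lem:kernel}, and \eqref{eq:high}. On the ray $\arg z=\pi/4$, \eqref{eq:apriori} and \eqref{eq:ident} show that $z^2A(z)^{-1}$ is bounded near $0$ and tends strongly to $wP_\mu wU$. So Lemma~\ref{lem:taylor} applies with $k=4$, which gives i). If $P_\mu=0$, the limit vanishes and hence $m\le1$. Then $zM$ is $C^3$, and $A(0)M_1=\lim_{z\to0}zK(z)=0$. Now ii) follows from Lemma~\ref{lem:kernel}.
\end{proof}

\begin{remark}\label{rem:finite}
If A2) and A3) hold with $\beta>5$, then $K$ is $C^2$. By Lemma~\ref{lem:taylor}, $A(iy)$ is invertible for small $y>0$, so $\mu-y^2$ is not an eigenvalue. The discrete spectrum is therefore finite.
\end{remark}

\section{A spectral representation of the evolution}

In what follows $z$ is real, all bounds are uniform in $x,y\in\R^3$, and
\[
r=|x|+|y|,\qquad\omega=\la x\ra^{-1}\la y\ra^{-1},\qquad\text{so that}\quad(1+r)\,\omega\le2 .
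\]
Define a matrix-valued function of $u\in\R^3$ by
\[
\kappa_x(z)(u)=e^{-i|x|z}\,w(u)\,\mr_0(z)(u,x).
\]
By \eqref{eq:ident}, the boundary value $\mr(z)=w^{-1}M(z)w^{-1}$ of the resolvent has the kernel
\begin{equation}\label{eq:born}
\mr(z)(x,y)=\mr_0(z)(x,y)-\int\mr_0(z)(x,u)V(u)\mr_0(z)(u,y)\,du+e^{irz}a(z),
\end{equation}
where $a(z)=a(z;x,y)$ is the $2\times2$ matrix
\[
a(z)=\kappa_x(z)^t\,UM(z)U\,\kappa_y(z).
\]
Here the operator $UMU$ acts on the columns of $\kappa_y$, and the product with $\kappa_x^t$ includes integration in $u$. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$.

\begin{lemma}\label{lem:amp}
One has $a(z)=a_2z^{-2}+a_1z^{-1}+b(z)$, where
\[
|a_1|+|a_2|+\|z\chi b\|_{H^1(\R)}+\|(1-\chi)b\|_{H^2(\R)}\lesssim\omega .
\]
If $\mu$ is not an eigenvalue, then $a_2=0$, $a_1=\kappa_x(0)^tUM_1U\kappa_y(0)$, and $\|b\|_{H^2(\R)}\lesssim\omega$.
\end{lemma}

\begin{proof}
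Let $\rho=|x-u|$, so that $|\rho-|x||\le|u|$. All derivatives of $\sqrt{2\mu+z^2}$ of positive order are bounded. Hence
\[
\big|\partial_z^je^{iz(\rho-|x|)}\big|\le|u|^j,\qquad
\big|\partial_z^je^{-i|x|z-\rho\sqrt{2\mu+z^2}}\big|\lesssim(1+|u|+\rho)^je^{-\rho\sqrt{2\mu}}\lesssim\la u\ra^j .
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:kappa}
\|\partial_z^j\kappa_x(z)\|_2\lesssim\la x\ra^{-1}\qquad\text{if }\beta>2j+3,
\end{equation}
in particular for $j\le3$. By Proposition~\ref{prop:M}, $z^2a$ is then $O(\omega)$ in $C^2$ on bounded intervals. Let $a_2+a_1z$ be its Taylor polynomial of degree one at $0$. Then $zb=(z^2a-a_2-a_1z)/z$ is $O(\omega)$ in $C^1$ on bounded intervals. Outside a fixed neighborhood of $0$ we have $|b^{(j)}(z)|\lesssim\omega|z|^{-1}$ for $j\le2$, which is square integrable. If $\mu$ is not an eigenvalue, then $za$ is $O(\omega)$ in $C^3$ on bounded intervals, so $b=(za-a_1)/z$ is $O(\omega)$ in $C^2$ there.
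\end{proof}

To avoid questions of convergence at infinity we take $\Ima t>0$. We set $e^{it\Hil}E_+=\int_{(\mu,\infty)}e^{it\lambda}\,dE(\lambda)$ and
\[
I_t[F]=\lim_{\delta\downarrow0}\int_{|z|>\delta}e^{itz^2}F(z)\,dz .
\]

\begin{lemma}\label{lem:rep}
For $\Ima t>0$, the kernel of $e^{it\Hil}E_+$ is $\frac{e^{it\mu}}{\pi i}\,I_t\big[z\,\mr(z)(x,y)\big]$.
\end{lemma}

\begin{proof}
Let $f,g\in C_c(\R^3;\C^2)$. The function $\la R(\lambda)Pf,g\ra$ is the Cauchy transform of the measure $\la E(\cdot)f,g\ra$, and $R(\lambda)Q$ is holomorphic near $(\mu,\infty)$. For $z>0$, the boundary values of $R$ at $\mu+z^2\pm i0$ are $\mr(\pm z)$, and they are attained continuously. By Stieltjes inversion, the measure has the density $\frac1{2\pi i}\la(\mr(z)-\mr(-z))f,g\ra$ at $\lambda=\mu+z^2$. Now substitute $d\lambda=2z\,dz$. The limit in $\delta$ may be taken inside the $x,y$ integrals, because by Lemma~\ref{lem:amp} the only part of $z\,\mr(z)(x,y)$ that is unbounded near $z=0$ is the odd function $a_2/z$.
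\end{proof}

\section{$L^1\to L^\infty$ estimates}

Everything rests on the Gaussian integral
\begin{equation}\label{eq:gauss}
I_t[e^{isz}]=\gamma(t)\,e^{-is^2/4t},\qquad\gamma(t)=\sqrt{\pi i/t},\qquad s\in\R .
\end{equation}
Note that $|e^{-ip/4t}|\le1$ and $|e^{-ip/4t}-e^{-iq/4t}|\le|p-q|/4|t|$ for $p,q\ge0$. For a function $F(z)=\int e^{isz}\,d\nu(s)$ put $\|F\|_\calA=\int(1+|s|)\,d|\nu|(s)$. This norm is submultiplicative, $\|e^{irz}\|_\calA=1+r$, and $\|F\|_\calA\lesssim\|F\|_{H^2}$ by Cauchy--Schwarz.

\begin{lemma}\label{lem:osc}
For $\Ima t>0$,
\begin{itemize}
\item[i)] $|I_t[zF]|\lesssim|t|^{-3/2}\|F\|_\calA$;
\item[ii)] $|I_t[e^{irz}F]|\lesssim|t|^{-1/2}\|F\|_{H^1}$;
\item[iii)] $I_t[e^{irz}/z]=i\gamma(t)\Phi_t(r)$, where $\Phi_t(r)=\int_0^re^{-is^2/4t}\,ds$.
\end{itemize}
Moreover, $\|\mr_0(\cdot)(x,y)\|_\calA\lesssim1+|x-y|^{-1}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:gauss} in $s$ gives
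\begin{equation}\label{eq:gauss2}
|I_t[ze^{isz}]|\lesssim|s|\,|t|^{-3/2},
\end{equation}
and i) follows by integrating against $\nu$. Part ii) follows from \eqref{eq:gauss} and $\|\widehat F\|_1\lesssim\|F\|_{H^1}$. For iii), use $I_t[1/z]=0$ and $(e^{irz}-1)/z=i\int_0^re^{isz}\,ds$.

The last claim is clear for the upper entry of $\mr_0$. For the lower entry, let $\rho>0$ and recall the subordination formula
\[
F(z):=e^{-\rho\sqrt{2\mu+z^2}}=\frac{\rho}{\sqrt{4\pi}}\int_0^\infty e^{-\rho^2/4\tau}\,e^{-\tau(2\mu+z^2)}\,\frac{d\tau}{\tau^{3/2}} .
\]
It shows that the measure $\nu$ of $F$ is positive. Hence
\[
\|F\|_\calA\lesssim\int(1+s^2)\,d\nu=F(0)-F''(0)=\Big(1+\frac{\rho}{\sqrt{2\mu}}\Big)e^{-\rho\sqrt{2\mu}}\lesssim1 .\qedhere
\]
\end{proof}

We now insert \eqref{eq:born} into Lemma~\ref{lem:rep}. In the first term, the upper entry contributes $O(|t|^{-3/2})$ by \eqref{eq:gauss2}. The lower entry is even in $z$ and contributes nothing. The $\calA$-norm of the second term is at most a constant times
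\[
\int\big(1+|x-u|^{-1}\big)\,|V(u)|\,\big(1+|u-y|^{-1}\big)\,du\lesssim1,
\]
by Cauchy--Schwarz and \eqref{eq:basic}. So it also contributes $O(|t|^{-3/2})$. For the third term we shall find a kernel $J_t(x,y)$, continuous in $t\ne0$ up to the real axis, such that
\begin{equation}\label{eq:goal}
I_t[ze^{irz}a]=J_t+O(|t|^{-3/2}),\qquad|J_t|\lesssim|t|^{-1/2}.
\end{equation}

\subsection{$\mu$ is not an eigenvalue}\label{ss:res}
Here $za=a_1+zb$. By Lemmas~\ref{lem:amp} and~\ref{lem:osc},
\[
|I_t[ze^{irz}b]|\lesssim|t|^{-3/2}(1+r)\|b\|_{H^2}\lesssim|t|^{-3/2}.
\]
The remaining term is $I_t[e^{irz}a_1]=\gamma(t)e^{-ir^2/4t}a_1$. If we replace $r^2$ by $|x|^2+|y|^2$, the error is at most a constant times $|t|^{-3/2}|x||y|\,\omega\le|t|^{-3/2}$. Thus \eqref{eq:goal} holds with
\[
J_t(x,y)=\gamma(t)\,e^{-i|x|^2/4t}\,\kappa_x(0)^t\,UM_1U\,\kappa_y(0)\,e^{-i|y|^2/4t}.
\]
The operator with this kernel factors through $M_1$. By Proposition~\ref{prop:M} it has rank at most one, and it vanishes if $\mu$ is not a resonance.

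\subsection{The general case}
As before, $(1-\chi)b$ contributes $O(|t|^{-3/2})$. Let $J_t$ be the rest:
\[
J_t=i\gamma(t)\Phi_t(r)\,a_2+\gamma(t)e^{-ir^2/4t}a_1+I_t[e^{irz}z\chi b].
\]
Since $|\Phi_t(r)|\le r$, Lemmas~\ref{lem:amp} and~\ref{lem:osc} give $|J_t|\lesssim|t|^{-1/2}(1+r)\,\omega\lesssim|t|^{-1/2}$. So \eqref{eq:goal} holds in this case too.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_t^+$ be the operator with kernel $\frac{e^{it\mu}}{\pi i}|t|^{1/2}J_t(x,y)$. We have shown that, uniformly for $\Ima t>0$,
\[
\|F_t^+\|_{1\to\infty}\lesssim1,\qquad\big\|e^{it\Hil}E_+-|t|^{-1/2}F_t^+\big\|_{1\to\infty}\lesssim|t|^{-3/2}.
\]
Test against $C_c$ functions and let $\Ima t\downarrow0$. The operators $e^{it\Hil}E_+$ converge strongly in $L^2$, and the kernels $J_t$ converge boundedly. So the same bounds hold for real $t\ne0$. By \eqref{eq:halves}, the operators $F_t=F_t^++\sigma_1F_{-t}^+\sigma_1$ have all the stated properties.
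\end{proof}

\subsection{A complement on the rank}

\begin{proposition}\label{prop:rank}
If $\beta>13$, then $F_t$ can be chosen of finite rank in all cases.
\end{proposition}

\begin{proof}
Now $K$ is $C^6$, so $z^2M$ is $C^4$ by Lemma~\ref{lem:taylor}. Also \eqref{eq:kappa} holds for $j\le4$. Hence $\|b\|_{H^2}\lesssim\omega$, and $b$ contributes $O(|t|^{-3/2})$.

Write $z^2M=M_2+zM_1+O(z^2)$. From $AM=K$ we get $A(0)M_2=0$ and $A(0)M_1=-A'(0)M_2$. As $\ker A(0)$ is finite dimensional, $M_2$ and $M_1$ have finite rank. So do the kernels $a_2$ and $a_1$, and the term with $a_1$ is handled as in Section~\ref{ss:res}.

It remains to treat $a_2$. Let $\psi\in\ker(\Hil-\mu)$ and $h=V\psi$. Then $\psi=-\mr_0(0)h$, and $\int h_1=0$ because $|\xi|^{-2}\widehat{h_1}\in L^2$. We may therefore subtract $\la x\ra^{-1}$ from the upper entry $|x-u|^{-1}$ of $4\pi\mr_0(0)(x,u)$. Both entries are then $O\big(\la u\ra\la x\ra^{-1}|x-u|^{-1}\big)$, and \eqref{eq:basic} gives $|\psi(x)|\lesssim\la x\ra^{-2}$. By \eqref{eq:apriori}, $M_2=-wP_\mu w$. Here $P_\mu$ is a finite sum of operators $\la\,\cdot\,,\sigma_3\psi'\ra\psi$ with $\psi,\psi'\in\ker(\Hil-\mu)$. Hence $a_2$ is the kernel of $-\mr_0(0)VP_\mu V\mr_0(0)=-P_\mu$, and $|a_2|\lesssim\omega^2$. Finally,
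\[
\big|\Phi_t(r)-\Phi_t(|x|)-\Phi_t(|y|)\big|\le\int_0^{|x|}\frac{(s+|y|)^2-s^2}{4|t|}\,ds=\frac{|x||y|\,r}{4|t|}\lesssim\frac{\omega^{-2}}{|t|}.
\]
So, with an error $O(|t|^{-3/2})$, the term $i\gamma(t)\Phi_t(r)a_2$ can be replaced by the kernel $i\gamma(t)\big(\Phi_t(|x|)+\Phi_t(|y|)\big)a_2$. This kernel has finite rank and is $O(|t|^{-1/2})$.
\end{proof}

\end{document}
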